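\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\alb}{\mathsf{X}}
\newcommand{\xs}{\alb^*}
\newcommand{\xo}{\alb^\omega}
\newcommand{\autxs}{\mathop{\mathrm{Aut}}(\xs)}
\newcommand{\gw}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Profinite completions of Nekrashevych's groups]{A short proof that Nekrashevych's 3-generated groups have isomorphic profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Nekrashevych's theorem that uncountably many 3-generated residually finite just-infinite groups share one profinite completion. The completions are compared by means of four identities and an induction on word length, with no use of the theory of branch groups.
\end{abstract}

\maketitle

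\section{Introduction}

The profinite completion $\widehat G$ of a group $G$ is the inverse limit of its finite quotients. Two finitely generated groups have isomorphic completions exactly when the same finite groups occur as their quotients; see~\cite{dfpr} or~\cite[Corollary~3.2.8]{rz}. How many finitely generated residually finite groups can have the same completion as $G$? Their isomorphism classes form the \emph{genus} of $G$.

L.~Pyber~\cite{pyber} was the first to find an uncountable genus. V.~Nekrashevych~\cite{nek:profinite} found one among the 3-generated groups $\gw_w$, $w\in\{0,1\}^\omega$, which he had introduced in~\cite{nek:cantor} in connection with the dynamics of $z^2+i$. He established the following properties, the first of which is the main theorem of~\cite{nek:profinite}.
\begin{enumerate}
\item All groups $\gw_w$ for which $w$ has infinitely many zeros have the same profinite completion.
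\item A given group is isomorphic to $\gw_w$ for at most countably many $w$. Hence the groups in (1) fall into $2^{\aleph_0}$ isomorphism classes.
\item The groups $\gw_w$ are infinite and residually finite, and their proper quotients are finite 2-groups.
\item The groups in (1) have uncountably many types of word growth.
\end{enumerate}

The proof of (1) in~\cite{nek:profinite} first locates all normal subgroups of $\gw_w$, using the branch structure. It then compares the quotients by the commutator subgroups of the rigid stabilizers, using a computed nucleus and a six-generated group acting on a tree of degree four. The proof of (2) rests on a rigidity theorem for isomorphisms of weakly branch groups.

Other uncountable genera were later constructed by N.~Nikolov and D.~Segal~\cite{ns}, S.~Kionke and E.~Schesler~\cite{ks}, and V.~Vankov~\cite{vankov}. The simplest constructions known to us are the two in~\cite{ns}. Both give 4-generated groups, soluble in one case and branch in the other, and neither implies (1). The branch construction relies on an earlier theorem that provides the congruence subgroup property. That route is not available for the groups $\gw_w$, since S.~Radi~\cite{radi} showed that $\gw_{000\ldots}$ does not have this property.

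In this note we prove (1) without finding any subgroup of finite index. We show that, if $w$ has infinitely many zeros, then $\gw_w$ is the direct limit of a sequence of epimorphisms
\[G_0\to G_1\to G_2\to\cdots\]
of 3-generated groups in which \emph{only the maps depend on $w$, and the groups do not}. The finite quotients of the limit are the finite quotients common to all $G_n$, and (1) follows. The whole argument consists of Propositions~\ref{pr:orbit} and~\ref{pr:union} and Theorem~\ref{th:main}. It quotes only the fact stated in the first paragraph. Sections~\ref{s:structure} and~\ref{s:growth} are not needed for (1). They prove (2) and (3) from the definitions, and deduce (4) from a theorem of K.-U.~Bux and R.~P\'erez.

Several ingredients have appeared before. The automorphisms $a,b,c$ in Proposition~\ref{pr:orbit} are Nekrashevych's: in~\cite{nek:cantor,nek:profinite} they are conjugations in the six-generated group, and they give isomorphisms between members of the family. Proposition~\ref{pr:union} replaces his continuity statement for $w\mapsto\gw_w$. Kernels of iterated wreath recursions are a standard tool, see~\cite{grig:growth,bgh}. Ascending chains with conjugate initial segments also underlie the soluble examples of~\cite{ns}. The simplification comes from applying $a,b,c$ to the kernels of the finite iterates of the recursion, and reading the finite quotients from these kernels.

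\section{The family and its relations}

\subsection{The groups $\gw_w$}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The wreath product $G\wr C_2$ is $(G\times G)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ exchanges the two coordinates.

Let $\alb=\{0,1\}$. Let $\xs$ be the rooted tree of finite words over $\alb$, let $\xo$ be the set of infinite sequences, and let $\xo_0\subset\xo$ consist of the sequences with infinitely many zeros. We identify $\autxs$ with $\autxs\wr C_2$: the element $\sigma$ changes the first letter of a word, and $(g_0,g_1)$ sends $xv$ to $xg_x(v)$. The group $\gw_w$ is generated by the automorphisms $\alpha_w,\beta_w,\gamma_w$ given, for $x\in\alb$ and $w\in\xo$, by
\[\alpha_{xw}=\sigma,\qquad \beta_{xw}=(\alpha_w,\gamma_w),\qquad
\gamma_{0w}=(\beta_w,1),\qquad \gamma_{1w}=(1,\beta_w).\]
The squares of these generators are trivial, by induction on the level. All $\alpha_w$ are non-trivial, hence so are all $\beta_w$, and hence all $\gamma_w$.

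\subsection{A recursion for the relations}
Let
\[F=\langle\alpha,\beta,\gamma\mid\alpha^2=\beta^2=\gamma^2=1\rangle,\]
and let $|g|$ be the length of the reduced word of $g\in F$. Denote by $P_w:F\to\gw_w$ the natural epimorphism, and by $N_w$ its kernel. Define homomorphisms $\psi_0,\psi_1:F\to F\wr C_2$ by
\[\psi_x(\alpha)=\sigma,\qquad\psi_x(\beta)=(\alpha,\gamma),\qquad
\psi_0(\gamma)=(\beta,1),\qquad\psi_1(\gamma)=(1,\beta).\]
For a normal subgroup $N$ of $F$ put
\[\Psi_x(N)=\psi_x^{-1}(N\times N),\]
which is again normal. For a finite word $v=x_1\ldots x_n$ put
\[\Psi_v=\Psi_{x_1}\circ\cdots\circ\Psi_{x_n},\qquad K_v=\Psi_v(\{1\}).\]
The maps $\Psi_x$ preserve inclusions, so $K_v\le K_{vx}$. For $w=x_1x_2\ldots\in\xo$ let $K_w$ be the union of the ascending chain $K_{x_1}\le K_{x_1x_2}\le\cdots$.

The map $P_{xw}$ is $\psi_x$ followed by $P_w$ in each coordinate, and $\Psi_x$ commutes with ascending unions. Therefore
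\begin{equation}\label{eq:rec}
N_{xw}=\Psi_x(N_w),\qquad K_{xw}=\Psi_x(K_w).
\end{equation}
In particular $K_v\le\Psi_v(N_w)=N_{vw}$ for all $v\in\xs$ and $w\in\xo$. Thus $K_w\le N_w$ for every $w\in\xo$.

\subsection{Two properties of the recursion}

\begin{proposition}\label{pr:orbit}
For every normal subgroup $N$ of $F$, the isomorphism class of $F/\Psi_v(N)$ is the same for all words $v$ of a given length.
\end{proposition}

\begin{proof}
Consider three involutive automorphisms of $F$, each of which changes only one generator:
\[a:\gamma\mapsto\gamma^\alpha,\qquad b:\gamma\mapsto\gamma^\beta,\qquad c:\beta\mapsto\beta^\gamma.\]
For elements $p,q,r$ of a group with $p^2=q^2=r^2=1$, write $\ker(p,q,r)$ for the kernel of the homomorphism from $F$ that sends $\alpha,\beta,\gamma$ to $p,q,r$. Every normal subgroup has this form. If $N=\ker(p,q,r)$, then
\[\Psi_0(N)=\ker\bigl(\sigma,(p,r),(q,1)\bigr),\qquad
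\Psi_1(N)=\ker\bigl(\sigma,(p,r),(1,q)\bigr).\]
Conjugating a whole triple does not change its kernel, so
\begin{align*}
aN&=\ker(p,q,r^p)=\ker(p,q^p,r),\\
bN&=\ker(p,q,r^q)=\ker(p^q,q,r),\\
cN&=\ker(p,q^r,r).
\end{align*}
These formulas hold for all triples, and they give
\begin{alignat*}{2}
a\Psi_0(N)&=\ker\bigl(\sigma,(p,r),(1,q)\bigr)&&=\Psi_1(N),\\
b\Psi_0(N)&=\ker\bigl(\sigma,(p,r),(q^p,1)\bigr)&&=\Psi_0(aN),\\
c\Psi_0(N)&=\ker\bigl(\sigma,(p^q,r),(q,1)\bigr)&&=\Psi_0(bN),\\
b\Psi_1(N)&=\ker\bigl(\sigma,(p,r),(1,q^r)\bigr)&&=\Psi_1(cN).
\end{alignat*}
By the first identity, the $\langle a,b,c\rangle$-orbit of $\Psi_x(N)$ does not depend on $x$. By the other three, it depends only on the orbit of $N$. By induction on the length, the subgroups $\Psi_v(N)$ with $v$ of a given length lie in one orbit. The corresponding quotients are therefore isomorphic.
\end{proof}

\begin{proposition}\label{pr:union}
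If $w\in\xo_0$, then $N_w=K_w$.
\end{proposition}

\begin{proof}
All sequences in this proof belong to $\xo_0$. Suppose that the statement is false. Let $\ell$ be the least length of an element of any of the sets $N_w\setminus K_w$, and let $B_w$ be the set of elements of length $\ell$ in $N_w\setminus K_w$.

Let $g\in B_{xw}$. By~\eqref{eq:rec}, we have $\psi_x(g)=(g_0,g_1)$ with $g_i\in N_w\setminus K_w$ for some $i$, so $|g_i|\ge\ell$. Each letter $\beta$ or $\gamma$ of $g$ contributes at most one letter to $g_i$, and a letter $\alpha$ contributes none. So $g$ contains no $\alpha$, and $|g_i|=\ell$. We have shown:
\begin{equation}\label{eq:min}
\text{if $g\in B_{xw}$, then $g\in\langle\beta,\gamma\rangle$ and a coordinate of $\psi_x(g)$ lies in $B_w$.}
\end{equation}

In particular, $B_w$ remains non-empty when the first letter of $w$ is deleted. Deleting letters until a zero comes first, we find $w$ and an element $g\in B_{0w}$. Since $g\in\langle\beta,\gamma\rangle$, we have $\psi_0(g)\in\langle\alpha,\beta\rangle\times\langle\gamma\rangle$. One coordinate of $\psi_0(g)$ lies in $B_w$, hence in $\langle\beta,\gamma\rangle$, again by~\eqref{eq:min}. This coordinate must then be $1$, $\beta$, or $\gamma$. But $1\in K_w$ and $\beta,\gamma\notin N_w$, a contradiction.
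\end{proof}

\section{The profinite completion}

Put $G_n=F/K_{0^n}$. By Proposition~\ref{pr:orbit}, $F/K_v\cong G_n$ for every word $v$ of length~$n$.

\begin{theorem}\label{th:main}
Let $w\in\xo_0$. A finite group is a quotient of $\gw_w$ if and only if it is a quotient of $G_n$ for every $n$. Consequently, the groups $\widehat{\gw_w}$, $w\in\xo_0$, are all isomorphic.
\end{theorem}

\begin{proof}
Let $w=x_1x_2\ldots$, and let $Q$ be a finite group. Denote by $E_n$ the set of epimorphisms $F\to Q$ that are trivial on $K_{x_1\ldots x_n}$. It is non-empty if and only if $Q$ is a quotient of $G_n$. By Proposition~\ref{pr:union}, $\bigcap_nE_n$ is non-empty if and only if $Q$ is a quotient of $\gw_w$. The sets $E_n$ are finite and decreasing, so their intersection is non-empty if and only if each of them is.

Thus the finitely generated groups $\gw_w$, $w\in\xo_0$, have the same finite quotients, and hence isomorphic completions~\cite[Corollary~3.2.8]{rz}.
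\end{proof}

\section{Isomorphism classes and proper quotients}\label{s:structure}

In this section $w\in\xo$ is arbitrary. The group $\gw_w$ acts faithfully on a rooted tree with finite levels, so it is residually finite. The next lemma shows that it is infinite.

\begin{lemma}\label{lem:transitive}
If $g$ is the product of $\alpha,\beta,\gamma$ in some order, then $P_w(g)$ is transitive on every level of $\xs$.
\end{lemma}

\begin{proof}
We have $\psi_x(g)=(g_0,g_1)\sigma$, where the words $g_0$ and $g_1$ together contain each of $\alpha,\beta,\gamma$ once. So $P_{xw}(g)$ exchanges the two vertices of the first level, and both coordinates of $\psi_x(g^2)=(g_0g_1,g_1g_0)$ are again products of $\alpha,\beta,\gamma$ in some order. The statement follows by induction on the level, for all $g$ and $w$ at once.
\end{proof}

Let $L$ be the normal closure of $[\alpha,\beta]$ and $[\gamma,\beta]$ in $F$. Define endomorphisms $\phi_0,\phi_1,\tau$ of $F$ by listing the images of $\alpha,\beta,\gamma$:
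\[\phi_0:(\beta,\gamma,\beta^\alpha),\qquad\phi_1:(\beta,\gamma^\alpha,\beta^\alpha),\qquad\tau:(\gamma,\beta,\alpha).\]
The subgroup $L$ comes from~\cite{gss,nek:cantor}, and $\phi_0$ is the substitution of~\cite{gss}.

\begin{lemma}\label{lem:lift}
If $g\in L$, then
\[\phi_x(g)\in L,\qquad\psi_x\phi_x(g)=(g,1),\qquad\psi_1\phi_0(g)=(1,\tau(g)).\]
\end{lemma}

\begin{proof}
The elements $\phi_x(\alpha)=\beta$ and $\phi_x(\gamma)=\beta^\alpha$ are central modulo $L$, so $\phi_x(L)\le L$. The images of $\alpha,\beta,\gamma$ under $\psi_x\phi_x$ are $(\alpha,\gamma),(\beta,1),(\gamma,\alpha)$. Under $\psi_1\phi_0$ they are $(\alpha,\gamma),(1,\beta),(\gamma,\alpha)$. It remains to note that a homomorphism trivial on $\beta$ is trivial on $L$.
\end{proof}

We obtain property (2) by the usual count of epimorphisms, as in~\cite{ns}.

\begin{proposition}\label{pr:classes}
The subgroups $N_w$, $w\in\xo$, are pairwise distinct. Hence a given group is isomorphic to $\gw_w$ for at most countably many $w$.
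\end{proposition}

\begin{proof}
Let $\rho=[[\gamma,\beta],\gamma^\alpha]\in L$. The elements $\psi_x([\gamma,\beta])$ and $\psi_x(\gamma^\alpha)$ lie in different factors of $F\times F$. So $\psi_x(\rho)=1$, and $\rho$ belongs to every $N_w$. On the other hand, $\psi_x([\alpha,\beta])=(\gamma\alpha,\alpha\gamma)$ and $\psi_x(\alpha^\gamma)=(\beta,\beta)\sigma$, whence
\[\psi_x(\tau(\rho))=(\alpha\gamma,\gamma\alpha)\,(\beta\alpha\gamma\beta,\beta\gamma\alpha\beta)
=\bigl((\alpha\gamma\beta)^2,(\gamma\alpha\beta)^2\bigr).\]
By Lemma~\ref{lem:transitive}, $\tau(\rho)$ belongs to no $N_w$. Lemma~\ref{lem:lift} now shows that $\phi_0(\rho)\in N_{0u}\setminus N_{1u'}$ for all $u,u'\in\xo$.

The same lemma shows that, for $g\in L$, we have $\phi_x(g)\in N_{xw}$ if and only if $g\in N_w$. So for every word $v=x_1\ldots x_n$,
\[\phi_{x_1}\cdots\phi_{x_n}\phi_0(\rho)\in N_{v0u}\setminus N_{v1u'}.\]
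This proves the first statement. The second follows, as there are at most countably many homomorphisms from $F$ to a countable group.
\end{proof}

For property (3) we use the standard double commutator argument~\cite{grig:ji}. The first step below is carried out for $w=000\ldots$ in a similar way in~\cite{radi}.

\begin{proposition}
Every non-trivial normal subgroup of $\gw_w$ has finite index equal to a power of $2$.
\end{proposition}

\begin{proof}
Put $L_w=P_w(L)$. We first show that $\gw_w/L_w'$ is a finite 2-group, where $L_w'$ is the commutator subgroup of $L_w$. We have
\begin{equation}\label{eq:orders}
\begin{aligned}
\psi_x((\alpha\gamma)^2)&=(\beta,\beta),&\qquad\psi_x((\alpha\beta)^2)&=(\gamma\alpha,\alpha\gamma),\\
\psi_0(\gamma\beta)&=(\beta\alpha,\gamma),&\psi_1(\gamma\beta)&=(\alpha,\beta\gamma).
\end{aligned}
\end{equation}
By the first line, $(\alpha\gamma)^4$ and $(\alpha\beta)^8$ belong to every $N_w$. By the second line and induction on the level, so does $(\gamma\beta)^8$. Since $\beta_w$ is central modulo $L_w$ and $\langle\alpha_w,\gamma_w\rangle$ has order dividing $8$, the index of $L_w$ divides $16$. Hence $L_w$ is finitely generated. It is also generated by the conjugates of $(\alpha_w\beta_w)^2$ and $(\gamma_w\beta_w)^2$, whose orders divide $4$. So $L_w/L_w'$ is a finite 2-group, and so is $\gw_w/L_w'$.

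Now let $M$ be a normal subgroup of $\gw_w$, and suppose that $g\in M$ moves a vertex $v\in\alb^n$. Let $u$ be the sequence $w$ with its first $n$ letters deleted. By Lemma~\ref{lem:lift}, for every sequence $z$ the normal subgroup $L_{xz}$ of $\gw_{xz}$ contains $L_z\times\{1\}$, hence $L_z\times L_z$. Iterating, we get
\[L_u^{\alb^n}\le\gw_w\le\gw_u^{\alb^n}\rtimes W_n,\]
where $W_n$ is the automorphism group of the tree truncated at level $n$, a finite 2-group.

Let $h,k$ belong to the factor of $L_u^{\alb^n}$ at $v$. The element $(h^{-1})^g$ is supported on the subtree at $g^{-1}(v)\ne v$, so it commutes with $h$ and $k$. Therefore
\[[h,k]=[(h^{-1})^gh,k]=[[g,h],k]\in M.\]
So $M$ contains the copy of $L_u'$ at $v$. As $L_u'$ is normal in $\gw_u$ and $\gw_w$ is transitive on $\alb^n$, the subgroup $M$ contains $(L_u')^{\alb^n}$. Thus $\gw_w/M$ is a quotient of a subgroup of the finite 2-group $(\gw_u/L_u')^{\alb^n}\rtimes W_n$.
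\end{proof}

\section{Growth types}\label{s:growth}

Let $r_w(m)$ be the number of distinct elements $P_w(g)$ with $|g|\le m$. For positive non-decreasing functions, write $r\prec f$ if there is a positive integer $C$ with $r(m)\le Cf(Cm)$ for all $m$. Two such functions have the same \emph{type} if this holds in both directions. We call $f$ \emph{subexponential} if $f(m)^{1/m}\to1$.

Bux and P\'erez~\cite{bp} proved that the growth function of $\gw_{000\ldots}$, the iterated monodromy group of $z^2+i$, is subexponential. Nekrashevych~\cite{nek:nonuniform} derived property (4) from this by Grigorchuk's method~\cite{grig:growth} of alternating slow and fast growth. We follow the same method.

\begin{proposition}
The functions $r_w$, $w\in\xo_0$, have uncountably many types. So the profinite completion of a finitely generated residually finite group does not determine its growth type.
\end{proposition}

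\begin{proof}
We describe two ways to extend a finite word $v=x_1\ldots x_k$.

\emph{Slow growth.} Let $\varepsilon>0$. Proposition~\ref{pr:orbit}, with $N=N_{000\ldots}$, gives $\gw_{v000\ldots}\cong\gw_{000\ldots}$. Hence $r_{v000\ldots}(m)\le(1+\varepsilon)^m$ for some $m\ge1$. By Proposition~\ref{pr:union}, there is $n\ge1$ such that $K_{v0^n}$ contains all elements of $N_{v000\ldots}$ of length at most $2m$. Then $r_w(m)\le(1+\varepsilon)^m$ for every $w$ beginning with $v0^n$.

\emph{Fast growth.} Let $f$ be subexponential, and let $C$ be a positive integer. Put $t=[\gamma,\beta]$, $h=\phi_{x_1}\cdots\phi_{x_k}(t)$, and $z=\alpha\beta\gamma$. By~\eqref{eq:orders}, we have $\psi_1(t)=(1,t^{-1})$ and $\psi_0(t)=((\beta\alpha)^2,1)$, and $(\beta\alpha)^2$ belongs to no $N_u$. So if $w$ begins with $v1^n0$, then by Lemma~\ref{lem:lift} the element $P_w(h)$ is non-trivial and is supported on the subtree at $0^k1^n$. By Lemma~\ref{lem:transitive}, the elements $P_w(z^ihz^{-i})$, $0\le i<2^n$, have disjoint supports. Therefore the products
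\[h^{e_1}z\,h^{e_2}z\cdots h^{e_{2^n}}z,\qquad e_i\in\{0,1\},\]
have distinct images in $\gw_w$, and $r_w(m)\ge2^{2^n}$ for $m=(|h|+3)2^n$. Since $h$ does not depend on $n$, for large $n$ we get $r_w(m)>Cf(Cm)$ for every $w$ beginning with $v1^n0$.

Now let $f_1,f_2,\ldots$ be any subexponential functions. Starting from the empty word, apply the two extensions alternately, letting $\varepsilon$ tend to $0$ and letting $(f,C)$ run through all pairs $(f_j,C)$. The resulting sequence $w$ lies in $\xo_0$, and $r_w\not\prec f_j$ for all $j$. As $r_w$ is submultiplicative, $\lim r_w(m)^{1/m}=\inf r_w(m)^{1/m}=1$. Thus no countable list contains all the subexponential types that occur among the $r_w$, $w\in\xo_0$. The last statement follows from Theorem~\ref{th:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgh} M.~G.~Benli, R.~Grigorchuk, and P.~de~la~Harpe, \emph{Amenable groups without finitely presented amenable covers}, Bull. Math. Sci. \textbf{3} (2013), 73--131.

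\bibitem{bp} K.-U.~Bux and R.~P\'erez, \emph{On the growth of iterated monodromy groups}, Topological and asymptotic aspects of group theory, Contemp. Math., vol.~394, Amer. Math. Soc., 2006, pp.~61--76.

\bibitem{dfpr} J.~D.~Dixon, E.~W.~Formanek, J.~C.~Poland, and L.~Ribes, \emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra \textbf{23} (1982), 227--231.

\bibitem{grig:growth} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Math. USSR Izv. \textbf{25} (1985), 259--300.

\bibitem{grig:ji} R.~I.~Grigorchuk, \emph{Just infinite branch groups}, New horizons in pro-$p$ groups, Progr. Math., vol.~184, Birkh\"auser, 2000, pp.~121--179.

\bibitem{gss} R.~Grigorchuk, D.~Savchuk, and Z.~\v{S}uni\'c, \emph{The spectral problem, substitutions and iterated monodromy}, Probability and mathematical physics, CRM Proc. Lecture Notes, vol.~42, Amer. Math. Soc., 2007, pp.~225--248.

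\bibitem{ks} S.~Kionke and E.~Schesler, \emph{Amenability and profinite completions of finitely generated groups}, Groups Geom. Dyn. \textbf{17} (2023), 1235--1258.

\bibitem{nek:cantor} V.~Nekrashevych, \emph{A minimal Cantor set in the space of 3-generated groups}, Geom. Dedicata \textbf{124} (2007), 153--190.

\bibitem{nek:nonuniform} V.~Nekrashevych, \emph{A group of non-uniform exponential growth locally isomorphic to $\mathrm{IMG}(z^2+i)$}, Trans. Amer. Math. Soc. \textbf{362} (2010), 389--398.

\bibitem{nek:profinite} V.~Nekrashevych, \emph{An uncountable family of 3-generated groups with isomorphic profinite completions}, arXiv:1303.5782, 2013.

\bibitem{ns} N.~Nikolov and D.~Segal, \emph{Constructing uncountably many groups with the same profinite completion}, arXiv:2107.08877, 2021.

\bibitem{pyber} L.~Pyber, \emph{Groups of intermediate subgroup growth and a problem of Grothendieck}, Duke Math. J. \textbf{121} (2004), 169--188.

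\bibitem{radi} S.~Radi, \emph{A just-infinite iterated monodromy group without the congruence subgroup property}, arXiv:2505.19649, 2025.

\bibitem{rz} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, Ergeb. Math. Grenzgeb. (3), vol.~40, Springer, 2000.

\bibitem{vankov} V.~Vankov, \emph{Large profinite genus and extensions in Bestvina--Brady groups}, arXiv:2610.32775, 2026.

\end{thebibliography}

\end{document}
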